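# Which weights support the conformal Korn inequality on John domains?

Claude

*Autonomous unpublished manuscript*

**Abstract.** López-García proved the trace-free Korn inequality on bounded John domains with weight $\rho^\alpha$, $\alpha\ge0$, where $\rho$ is the distance to the boundary. We determine all real exponents for which his theorem is true. They are $\alpha\ge0$, and $\alpha<-n$ with $\alpha\ne-n-p$. On a fixed John domain we characterize the admissible exponents whenever $\rho^\alpha$ is integrable or $\alpha\le -n$. On uniform domains with Ahlfors regular boundary, every real exponent is admissible. We also prove that an integrable, locally $A_p$ weight on a uniform domain supports the inequality if and only if it is doubling. Corresponding results hold for the classical Korn inequality.

## 1. Introduction

Let $1<p<\infty$, let $\Omega\subset\mathbb R^n$ be a bounded domain, and put $\rho(x)=\operatorname{dist}(x,\mathbb R^n\setminus\Omega)$. Throughout, $\mathbb A$ is one of the operators
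$$\varepsilon(u)=\tfrac12(Du+Du^T)\quad(n\ge2),\qquad \varepsilon^D(u)=\varepsilon(u)-\tfrac1n(\operatorname{div}u)I\quad(n\ge3),$$
and $\Sigma$ is its kernel.

For a weight $w$ on $\Omega$, let $\mu=w\,dx$, extended by zero outside $\Omega$. Let $W^{1,p}(w)$ consist of the fields $u\in W^{1,1}_{\rm loc}(\Omega;\mathbb R^n)$ with $u,Du\in L^p(\mu)$. We study the inequality
$$\inf_{h\in\Sigma}\|Du-Dh\|_{L^p(\mu)}\le C\|\mathbb Au\|_{L^p(\mu)}\qquad\text{for all }u\in W^{1,p}(w).\tag{K}$$
We write $(\mathrm K_\alpha)$ for the case $w=\rho^\alpha$. In the notation of [L1], $\alpha=p\beta$ and $\varepsilon^D=l$.

### Previous results

To our knowledge, the best results on bounded John domains are the following.

* López-García [L1, L2] proved $(\mathrm K_\alpha)$ for $\alpha\ge0$.
* Diening, Růžička and Schumacher [DRS] treated Muckenhoupt weights $w\in A_p(\mathbb R^n)$ for $\varepsilon$. Diening and Gmeineder [DG] extended this to all $\mathbb C$-elliptic operators, including $\varepsilon^D$.
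* López-García and Ojea [LO] proved the classical inequality for $\alpha>\dim_A\partial\Omega-n$, where $\dim_A$ is the Assouad dimension. For $\varepsilon^D$, the same range follows from [L1], [DG] and the description of $A_p$ distance weights in [DILTV].

These are sufficient conditions, and all of them concern integrable weights. It is noted in [LO] that a characterization of the admissible exponents in terms of the geometry of the domain "is yet to be obtained".

### Definitions

An *$M$-curve* is a curve $\gamma:[0,L]\to\overline\Omega$, parametrized by arc length, with $\rho(\gamma(t))\ge t/M$. The domain is *John* if, for some $M\ge 1$ and $x_0\in\Omega$, every point of $\Omega$ is the start of an $M$-curve ending at $x_0$. It is *uniform* if any $x,y\in\Omega$ are joined by a curve of length $L\le M|x-y|$ with $\rho(\gamma(t))\ge\min(t,L-t)/M$. Bounded Lipschitz domains are uniform, and bounded uniform domains are John.

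Fix a Whitney decomposition $\mathcal W$ of $\Omega$ into closed dyadic cubes $Q$, with centres $x_Q$, side lengths $\ell_Q$, and
$$\operatorname{diam}Q\le\operatorname{dist}(Q,\partial\Omega)\le4\operatorname{diam}Q.$$
We call $w$:

* *locally $A_p$* if the quantity $\big(|P|^{-1}\int_Pw\big)\big(|P|^{-1}\int_Pw^{-1/(p-1)}\big)^{p-1}$ is bounded over all open axis-parallel cubes $P$ with $2P\subset\Omega$;
* *doubling* if $\mu(B(x,2r))\le C\mu(B(x,r))$ for all $x\in\Omega$ and $r>0$;
* *balanced* if for each $\lambda\ge1$ we have $\mu(Q)\le C_\lambda\mu(R)$ whenever $Q,R\in\mathcal W$, $Q\subset\lambda R$ and $R\subset\lambda Q$.

Every power $\rho^\alpha$ is locally $A_p$ and balanced.

Let $d\ge0$ and $M\ge1$. A *$(d,M)$-measure at $x\in\Omega$* is a Borel probability measure $\nu$ on $\partial\Omega$ such that

* $\nu(B(y,t))\le M(t/\rho(x))^d$ for all $y$ and $t$;
* every point of $\operatorname{supp}\nu$ is the start of an $M$-curve ending at $x$.

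We call $\Omega$ *$d$-thick* if, for some $M$, such a measure exists at every $x\in\Omega$. This is a form of the visual boundary condition of Koskela and Lehrbäck [KL].

Finally, $\mathbb R^n\setminus\Omega$ is *uniformly perfect* if, for some $N$, it meets every annulus $\{r\le|y-\xi|\le Nr\}$ with $\xi\notin\Omega$ and $r>0$.

### New results

**Theorem A.** *Let $\Omega$ be a bounded John domain and let $w\in L^1(\Omega)$ be locally $A_p$.*

1. *If $w$ is doubling, then (K) holds.*
2. *If (K) holds, and either $w$ is balanced or $\Omega$ is uniform, then $w$ is doubling.*

Define the set of exceptional exponents by
$$Z=\{-n,\,-n-p\}\ \text{ if }\mathbb A=\varepsilon^D,\qquad Z=\{-n\}\ \text{ if }\mathbb A=\varepsilon.$$

**Theorem B.** *Let $\Omega$ be a bounded domain.*

*(a) If $\Omega$ is John and $\rho^\alpha\in L^1(\Omega)$, then $(\mathrm K_\alpha)$ holds if and only if $\alpha>\dim_A\partial\Omega-n$.*

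*(b) If $\alpha<-n$ and $\alpha\notin Z$, then $(\mathrm K_\alpha)$ holds with $h=0$ and $C=C(n,p,\alpha)$. No assumption on $\partial\Omega$ is needed.*

*(c) If $\alpha\in Z$, then $(\mathrm K_\alpha)$ holds if and only if $\mathbb R^n\setminus\Omega$ is uniformly perfect.*

*(d) If $\Omega$ is $d$-thick with $d>0$, then $(\mathrm K_\alpha)$ holds with $h=0$ for all $\alpha<d-n$. If $d>n-2$, this is also true for $\alpha=d-n$.*

**Corollary C.**

1. *$(\mathrm K_\alpha)$ holds on every bounded John domain if and only if $\alpha\in[0,\infty)\cup\big((-\infty,-n)\setminus Z\big)$.*
2. *On a bounded uniform domain with Ahlfors regular boundary, of any dimension, $(\mathrm K_\alpha)$ holds for every $\alpha\in\mathbb R$. This includes all bounded Lipschitz domains.*

The necessity statements in Theorems A and B(a) rest on the following result.

**Theorem D.** *Let $n\ge2$, and let $\nu$ be a finite Borel measure on an open set $U\subset\mathbb R^n$ such that*
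$$\|D\phi\|_{L^p(\nu)}\le K\|\varepsilon(\phi)\|_{L^p(\nu)}\qquad\text{for all }\phi\in C^1_c(U;\mathbb R^n).\tag{1.1}$$
*Then $\nu$ is absolutely continuous with respect to Lebesgue measure.*

Theorem A(1) covers all the weights in the earlier results listed above. Its proof is the classical chaining argument for Poincaré inequalities [Bo, Ch]. The main new contributions are the necessity statements and the results for nonintegrable weights.

Lemma 6.1 adapts the method of [KL] for scalar Hardy inequalities. Exceptional exponents at isolated singular points are familiar from weighted estimates on cones; compare [KO].

One range is not fully characterized. For an individual domain with $-n<\alpha<0$ and $\rho^\alpha\notin L^1(\Omega)$, we give only the sufficient condition B(d).

## 2. Local estimates

The kernel of $\varepsilon^D$ consists of the fields
$$h(x)=a+Ax+\lambda x+(b\cdot x)x-\tfrac12|x|^2b,\qquad A^T=-A.\tag{2.1}$$
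The kernel of $\varepsilon$ consists of those with $\lambda=0$ and $b=0$. We use the unweighted inequality on a cube $P$ [Re]: for $1<s<\infty$ and $u\in W^{1,s}(P)$, there is $h\in\Sigma$ with
$$\|u-h\|_{W^{1,s}(P)}\le C\|\mathbb Au\|_{L^s(P)}.$$

Let $w$ be locally $A_p$. For $Q\in\mathcal W$, let $Q^*$ be the interior of $\frac32Q$. Then $2Q^*\subset\Omega$, we have $\rho\approx\ell_Q$ on $Q^*$, and the cubes $Q^*$ have bounded overlap. Hölder's inequality gives
$$\mu(P)\lesssim(|P|/|E|)^p\mu(E)\qquad\text{if }E\subset P,\ 2P\subset\Omega.\tag{2.2}$$
If $Q,R\in\mathcal W$ touch, then $Q^*\cap R^*$ contains a cube of side comparable to both $\ell_Q$ and $\ell_R$. Hence $\mu(Q)\approx\mu(Q^*)\approx\mu(R)$.

For $u\in W^{1,p}(w)$ put
$$e_Q=\Big(\frac1{\mu(Q)}\int_{Q^*}|\mathbb Au|^p\,d\mu\Big)^{1/p},\qquad\text{so that}\qquad \sum_Q\mu(Q)e_Q^p\lesssim\|\mathbb Au\|^p_{L^p(\mu)}.$$

**Lemma 2.1.** *There are $h_Q\in\Sigma$, $Q\in\mathcal W$, such that*
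$$\int_Q|Du-Dh_Q|^p\,d\mu\lesssim\mu(Q)e_Q^p,\tag{2.3}$$
*and, if $Q$ and $R$ touch,*
$$\sup_{\lambda R}|D^k(h_Q-h_R)|\le C_\lambda\ell_R^{1-k}(e_Q+e_R),\qquad k=0,1,2.\tag{2.4}$$
*The constants depend on $w$ and $\Omega$ only through the local $A_p$ constant. Moreover, $f_Q=\sup_Q|Dh_Q|$ and $g_Q=\sup_Q|h_Q|$ satisfy*
$$\sum_Q\mu(Q)(f_Q^p+g_Q^p)<\infty.\tag{2.5}$$

*Proof.* Rescale so that $\ell_Q=1$. Repeated reflection extends $w|_{Q^*}$ to an $A_p(\mathbb R^n)$ weight with controlled constant. By the openness of the $A_p$ condition [CF], there is $s>1$ such that
$$\|F\|_{L^s(Q^*)}\lesssim\Big(\mu(Q)^{-1}\int_{Q^*}|F|^p\,d\mu\Big)^{1/p}\quad\text{for all }F.\tag{2.6}$$
So we can choose $h_Q\in\Sigma$ such that $v=u-h_Q$ satisfies $\|v\|_{W^{1,s}(Q^*)}\lesssim e_Q$.

Since $\mathbb A$ is elliptic, compactly supported $W^{1,s}$ fields satisfy $D\phi=T\mathbb A\phi$, where $T$ is a Fourier multiplier that is homogeneous of degree zero and smooth away from the origin. Take $\varphi\in C_c^\infty(Q^*)$ equal to $1$ on $\frac54Q$. On $Q$ we have
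$$Dv=T(\varphi\mathbb Au)+TG,\qquad\text{where } |G|\le|\nabla\varphi||v|.$$
The operator $T$ is bounded on $L^p$ with an $A_p$ weight [CF]. Its kernel is $O(|x|^{-n})$ away from the origin and $G=0$ on $\frac54Q$, so $|TG|\lesssim\|v\|_{L^1(Q^*)}\lesssim e_Q$ on $Q$. This proves (2.3).

In the original scale, the mean of $|u-h_Q|$ over $Q^*$ is at most $C\ell_Qe_Q$. So the mean of $|h_Q-h_R|$ over $Q^*\cap R^*$ is at most $C\ell_R(e_Q+e_R)$. Equivalence of norms on quadratic polynomials gives (2.4).

The same equivalence, together with (2.3) and (2.6), gives
$$\mu(Q)(f_Q^p+g_Q^p)\le C_\Omega\int_{Q^*}(|u|^p+|Du|^p)\,d\mu .$$
Summing over $Q$ proves (2.5). ∎

We record two geometric facts. First, let $\gamma:[0,L]\to\overline\Omega$ be an $M$-curve and let $z$ lie on $\gamma$. Then
$$|z-\gamma(0)|\le M\rho(z),\qquad\rho(\gamma(0))\le(M+1)\rho(z),\qquad\rho(z)\le(M+1)\rho(\gamma(L)).\tag{2.7}$$

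Second, let $\Omega$ be John. For $\xi\in\partial\Omega$ and $0<r\le5\operatorname{diam}\Omega$ we can choose
$$R(\xi,r)\in\mathcal W\quad\text{with}\quad R(\xi,r)\subset B(\xi,r),\quad \ell_{R(\xi,r)}\approx r.\tag{2.8}$$
Indeed, for $r\le\rho(x_0)$, take a John curve $\gamma$ starting in $B(\xi,r/8)$, and a cube containing $\gamma(r/8)$. Larger $r$ only changes the constants.

## 3. Proof of Theorem A(1)

Let $Q_0\in\mathcal W$ contain $x_0$. The cubes meeting a John curve from $x_Q$ to $x_0$ contain a finite chain of distinct, successively touching cubes from $Q$ to $Q_0$. By (2.7), each cube $R$ in the chain satisfies $Q\subset\Lambda R$, where $\Lambda=\Lambda(n,M)$. Thus (2.4) gives
$$|Dh_Q-Dh_{Q_0}|\lesssim G:=\sum_Re_R\chi_{\Lambda R}\qquad\text{on }Q.$$

The uncentred maximal operator $\mathcal M$ of the doubling space $(\Omega,\mu)$ is bounded on $L^{p'}(\mu)$. For $g\ge0$, doubling gives
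$$\int Gg\,d\mu=\sum_Re_R\int_{\Lambda R}g\,d\mu\lesssim\sum_Re_R\int_R\mathcal Mg\,d\mu\lesssim\Big(\sum_R\mu(R)e_R^p\Big)^{1/p}\|g\|_{L^{p'}(\mu)}.$$
Hence $\|G\|_{L^p(\mu)}\lesssim\|\mathbb Au\|_{L^p(\mu)}$. Together with (2.3), this proves (K) with $h=h_{Q_0}$. ∎

## 4. Necessity of doubling

We use the following result of Alberti, Bate and Marchese [ABM, Corollary 1.6], which relies on the structure theorem of De Philippis and Rindler [DPR].

> If a Radon measure $\nu$ on $\mathbb R^n$ is not absolutely continuous, then the gradient is not closable in $L^p(\nu)$. That is, there are $f_k\in C_c^1(\mathbb R^n)$ with $f_k\to0$ and $\nabla f_k\to g\ne0$ in $L^p(\nu)$.

*Proof of Theorem D.* Suppose $\nu$ is not absolutely continuous. Extend it by zero and take $f_k$ and $g$ as above.

For $\psi,a\in C_c^1(U;\mathbb R^n)$ we have $D(\psi+f_ka)\to D\psi+a\otimes g$ in $L^p(\nu)$. By (1.1),
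$$\|F\|_{L^p(\nu)}\le K\|F^{\rm sym}\|_{L^p(\nu)}\qquad\text{for }F=D\psi+a\otimes g.\tag{4.1}$$

Fix $\kappa>0$ with $\sqrt2-\kappa>K\kappa$. Countably many balls $B(y,\kappa|y|)$ cover $\mathbb R^n\setminus\{0\}$. After multiplying $f_k$ and $g$ by a constant, we may therefore assume that $|g-v|\le\kappa$ on a set $E$ of positive $\nu$-measure, for some unit vector $v$.

Choose a unit vector $v'\perp v$. For $\zeta\in C_c^\infty(U)$, $t>0$ and $\vartheta\in[0,2\pi]$, take
$$\psi=t^{-1}\zeta\sin(t\,x\cdot v'+\vartheta)\,v,\qquad a=-\zeta\cos(t\,x\cdot v'+\vartheta)\,v'.$$
Then, uniformly in $x$ and $\vartheta$,
$$F=\zeta\cos(t\,x\cdot v'+\vartheta)H+O(1/t),\qquad H=v\otimes v'-v'\otimes g.$$
Raise (4.1) to the power $p$, integrate in $\vartheta$, and let $t\to\infty$. This gives
$$\int|\zeta|^p|H|^p\,d\nu\le K^p\int|\zeta|^p|H^{\rm sym}|^p\,d\nu.$$
Since $\zeta$ is arbitrary, $|H|\le K|H^{\rm sym}|$ holds $\nu$-almost everywhere. But on $E$ the Frobenius norms satisfy $|H|\ge\sqrt2-\kappa$ and $|H^{\rm sym}|\le\kappa$. This contradicts the choice of $\kappa$. ∎

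Compactness turns Theorem D into a uniform estimate near porous sets.

**Lemma 4.1.** *Given $K>0$ and $c,\eta\in(0,1)$, there is $\delta\in(0,1)$ with the following property. Let $\nu$ be a finite measure satisfying (1.1) on $U=B(\xi,2r)$. Let $E$ be a nonempty set such that every ball of radius $t\le r$ contains a point at distance at least $ct$ from $E$. Then*
$$\nu\big(\{y\in B(\xi,r):\operatorname{dist}(y,E)\le\delta r\}\big)\le\eta\,\nu(B(\xi,2r)).$$

*Proof.* Normalize so that $\xi=0$, $r=1$ and $\nu(B(0,2))=1$. Suppose that $\nu_k,E_k$ violate the conclusion with $\delta=1/k$.

Along a subsequence, $\nu_k$ converges vaguely in $B(0,2)$ to a finite measure $\nu$, and $\min(1,\operatorname{dist}(\cdot,E_k))$ converges locally uniformly to a $1$-Lipschitz function $\omega$. Inequality (1.1) passes to the limit, so $\nu$ is absolutely continuous by Theorem D.

Let $X_s=\{y\in\overline B(0,1):\omega(y)\le s\}$. These sets are compact, so for $s>0$ we have $\nu(X_s)\ge\limsup_k\nu_k(X_s)\ge\eta$. Hence $\nu(X_0)\ge\eta$.

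On the other hand, every closed ball of radius $t\le1$ contains a point where $\omega\ge ct$. The ball of radius $ct$ around that point misses $X_0$. Thus $X_0$ has no Lebesgue density points, and $|X_0|=0$. This contradicts absolute continuity. ∎

**Lemma 4.2.** *Let $\Omega$ be John, let $w\in L^1(\Omega)$ be positive almost everywhere, and assume (K). Put $r_0=\rho(x_0)/4$. For every $\eta>0$ there is $\delta\in(0,1)$ such that*
$$\mu\big(B(\xi,r)\cap\{\rho\le\delta r\}\big)\le\eta\,\mu(B(\xi,2r))\qquad(\xi\in\partial\Omega,\ 0<r\le r_0).\tag{4.2}$$

*Proof.* A field $\phi\in C_c^1(B(\xi,2r);\mathbb R^n)$ belongs to $W^{1,p}(w)$ and vanishes on $B_0=B(x_0,2r_0)$. By equivalence of norms on affine functions, every $h\in\Sigma$ satisfies
$$\|Dh\|_{L^p(\mu)}\le C\|Dh\|_{L^p(B_0,\mu)}\le C\|D\phi-Dh\|_{L^p(\mu)}.$$
Therefore
$$\|D\phi\|_{L^p(\mu)}\le(1+C)\inf_{h\in\Sigma}\|D\phi-Dh\|_{L^p(\mu)}.$$
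Since $|\mathbb A\phi|\le|\varepsilon(\phi)|$, inequality (K) shows that $\mu$ satisfies (1.1) on $B(\xi,2r)$, with $K$ independent of $\xi$ and $r$. By (2.8), Lemma 4.1 applies to $E=\partial\Omega$ with a fixed $c$. ∎

**Lemma 4.3.** *Let $\Omega$ be John and let $w$ be locally $A_p$ and balanced. Then $w$ is doubling provided that*
$$\mu(B(\xi,r))\lesssim\mu(R(\xi,r))\qquad(\xi\in\partial\Omega,\ 0<r\le5\operatorname{diam}\Omega).\tag{4.3}$$

*Proof.* Let $x\in Q\in\mathcal W$ and let $\xi$ be a boundary point nearest to $x$. We may assume $r\le\operatorname{diam}\Omega$.

If $r\le\rho(x)/(4\sqrt n)$, doubling follows from (2.2).

If $\rho(x)/(4\sqrt n)<r\le2\rho(x)$, then (4.3), balance and (2.2) give
$$\mu(B(x,2r))\lesssim\mu(R(\xi,5\rho(x)))\lesssim\mu(Q)\lesssim\mu(B(x,r)).$$

If $r>2\rho(x)$, then
$$\mu(B(x,2r))\lesssim\mu(R(\xi,3r))\lesssim\mu(R(\xi,r/2))\le\mu(B(x,r)).\qquad∎$$

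*Proof of Theorem A(2).* On a uniform domain, $w$ is automatically balanced. Indeed, let $Q\subset\lambda R$ and $R\subset\lambda Q$. A uniform curve from $x_Q$ to $x_R$ has length at most $C_\lambda\ell_Q$, and $\rho\approx_\lambda\ell_Q$ along it. It therefore meets a bounded number of Whitney cubes, and touching cubes have comparable measures.

So assume that $w$ is balanced. Then $\mu(R(\xi,2r))\le C_0\mu(R(\xi,r))$ for all $\xi\in\partial\Omega$ and $r\le r_0$. Apply Lemma 4.2 with $\eta=1/(2C_0)$, and put
$$q(r)=\frac{\mu(B(\xi,r))}{\mu(R(\xi,r))}.$$
The set $B(\xi,r)\cap\{\rho>\delta r\}$ is covered by at most $C_\delta$ Whitney cubes. By balance, each has measure at most $C_\delta\mu(R(\xi,r))$. Thus (4.2) gives
$$q(r)\le C_\delta^2+\tfrac12q(2r)\qquad(r\le r_0).$$

For $r>r_0$, the cubes $R(\xi,r)$ range over a finite family. Since $\mu(\Omega)<\infty$, the function $q$ is bounded in that range, uniformly in $\xi$. Iterating the last inequality bounds $q$ for all $r$. This is (4.3), and Lemma 4.3 completes the proof. ∎

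## 5. Proof of Theorem B(a)

From now on $w=\rho^\alpha$ and
$$\sigma=n+\alpha,\qquad\text{so that}\qquad\mu(Q)\approx\ell_Q^\sigma.$$
Recall that $\dim_AE$ is the infimum of those $s$ for which each set $E\cap B(\xi,r)$, $\xi\in E$, can be covered by $C(r/t)^s$ balls of radius $t$, for all $0<t<r$.

*Sufficiency.* Let $\dim_A\partial\Omega<s<\sigma$ and $\xi\in\partial\Omega$. Whitney cubes meeting $B(\xi,r)$ have side at most $r$, and at most $C(r/t)^s$ of them have side $t$. Summing over dyadic $t$ gives $\mu(B(\xi,r))\lesssim r^\sigma$. So $w$ is integrable and satisfies (4.3). Lemma 4.3 and Theorem A(1) give $(\mathrm K_\alpha)$.

*Necessity.* Assume $w\in L^1(\Omega)$ and $(\mathrm K_\alpha)$. The proof of Theorem A(2) gives (4.3), that is, $\mu(B(\xi,r))\le C_1r^\sigma$.

Let $\eta,\delta$ be as in (4.2), and let $r\le r_0/2$. Take a maximal $\delta r$-separated set $\xi_1,\dots,\xi_m$ in $\partial\Omega\cap B(\xi,r)$. The cubes $R(\xi_i,\delta r/2)$ are disjoint and lie in $B(\xi,2r)\cap\{\rho\le2\delta r\}$. Hence
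$$c\,m(\delta r)^\sigma\le\eta C_1(4r)^\sigma,$$
where $c$ and $C_1$ do not depend on $\eta$.

Choose $\eta$ so small that this gives $m\le\frac12\delta^{-\sigma}$, and define $s<\sigma$ by $\delta^{-s}=\frac12\delta^{-\sigma}$. Then each set $\partial\Omega\cap B(\xi,r)$ with $r\le r_0/2$ is covered by at most $\delta^{-s}$ balls of radius $\delta r$ centred on $\partial\Omega$. Iterating, and using that $\partial\Omega$ is bounded, we get $\dim_A\partial\Omega\le s<\sigma$. ∎

## 6. Nonintegrable distance weights

Fix $u\in W^{1,p}(w)$ and put $\mathcal E=\sum_Q\ell_Q^\sigma e_Q^p$. By (2.3), inequality $(\mathrm K_\alpha)$ with $h=0$ follows from
$$\sum_Q\ell_Q^\sigma f_Q^p\lesssim\mathcal E.\tag{6.1}$$

We need some algebraic properties of $\Sigma$. For $h$ as in (2.1) and $z=x-y$,
$$Dh(x)-Dh(y)=(b\cdot z)I+z\otimes b-b\otimes z.$$
The squared norm of this matrix is $2|b|^2|z|^2+(n-2)(b\cdot z)^2$. Hence
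$$|Dh(x)-Dh(y)|\ge c\,|D^2h|\,|x-y|.\tag{6.2}$$
In particular, if $Dh\not\equiv0$, then $Dh$ vanishes at no more than one point.

Each matrix $Dh(x)$ is a multiple of $I$ plus a skew matrix, so it is either zero or of rank at least $2$. By the implicit function theorem, the zero set of a nonzero $h\in\Sigma$ has Hausdorff dimension at most $n-2$.

### 6.1. Chaining towards the boundary

**Lemma 6.1.** *Let $d\ge0$ and $k\in\{0,1,2\}$, and assume*
$$\sigma\le d,\qquad\sigma<d+(1-k)p.$$
*Let $\mathcal F\subset\mathcal W$, and for each $Q\in\mathcal F$ let $\nu_Q$ be a $(d,M)$-measure at $x_Q$. Then*
$$\sum_{Q\in\mathcal F}\ell_Q^{\sigma+(k-1)p}\int|D^kh_Q|^p\,d\nu_Q\le C(n,p,\alpha,d,M)\,\mathcal E.$$

*Proof.* Fix $Q\in\mathcal F$ and $\xi\in\operatorname{supp}\nu_Q$. By (2.7), all Whitney cubes meeting an $M$-curve from $\xi$ to $x_Q$ belong to
$$\Gamma(\xi)=\{R\in\mathcal W:\ \xi\in\Lambda R,\ \ell_R\le\Lambda\ell_Q\},\qquad\Lambda=\Lambda(n,M).$$
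This family has a bounded number of cubes of each size. All its cubes lie in $\Lambda'Q$, where $\Lambda'=\Lambda'(n,M)$. For any numbers $c_R\ge0$, the growth bound on $\nu_Q$ gives
$$\int\sum_{R\in\Gamma(\xi)}c_R\,d\nu_Q(\xi)\lesssim\sum_{R\subset\Lambda'Q}(\ell_R/\ell_Q)^dc_R.\tag{6.3}$$

First take $c_R=\sup_{\Lambda R}|D^kh_R|^p$. For $k=0,1,2$ this is at most a constant times $g_R^p$, $f_R^p$ and $\ell_R^{-p}f_R^p$, respectively. By (2.5) and the assumptions on $\sigma$, the right side of (6.3) is finite. Hence, for $\nu_Q$-almost every $\xi$,
$$D^kh_R(\xi)\to0\qquad\text{as }\ell_R\to0,\ R\in\Gamma(\xi).$$

For such $\xi$, telescope (2.4) along finite chains of distinct cubes meeting the curve, from $Q$ to cubes approaching $\xi$. In the limit,
$$|D^kh_Q(\xi)|\lesssim\sum_{R\in\Gamma(\xi)}\ell_R^{1-k}e_R.$$

Put $2\theta=d+(1-k)p-\sigma>0$. Since $\sum_{R\in\Gamma(\xi)}(\ell_R/\ell_Q)^{\theta p'/p}\lesssim1$, Hölder's inequality gives
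$$\ell_Q^{(k-1)p}|D^kh_Q(\xi)|^p\lesssim\sum_{R\in\Gamma(\xi)}(\ell_R/\ell_Q)^{(1-k)p-\theta}e_R^p.$$
Applying (6.3) again, we obtain
$$\ell_Q^{\sigma+(k-1)p}\int|D^kh_Q|^p\,d\nu_Q\lesssim\sum_{R\subset\Lambda'Q}(\ell_R/\ell_Q)^\theta\,\ell_R^\sigma e_R^p.$$
For fixed $R$, the cubes $Q$ with $R\subset\Lambda'Q$ satisfy $\ell_Q\ge\ell_R/\Lambda'$, and there are boundedly many of each size. Summing over $Q$ proves the lemma. ∎

### 6.2. Proof of Theorem B(d)

Let $\nu_Q$ be a $(d,M)$-measure at $x_Q$. Suppose that either $k=1$ and $d>0$, or $k=0$ and $d>n-2$. We claim that
$$\sup_Q|D^kh|^p\le C(n,p,d,M)\int|D^kh|^p\,d\nu_Q\qquad(h\in\Sigma).\tag{6.4}$$

Translate and rescale $Q$ to the unit cube. The measures in question are then supported in a fixed ball and satisfy $\nu(B(y,t))\le Ct^d$. Probability measures with these two properties form a weakly compact set.

If (6.4) failed, compactness would give such a measure $\nu$ and some $h\in\Sigma$ with $\sup_Q|D^kh|=1$ and $D^kh=0$ on $\operatorname{supp}\nu$. But $\operatorname{supp}\nu$ has Hausdorff dimension at least $d$. This contradicts the description of the zero sets following (6.2), and proves the claim.

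If $\sigma<d$, then (6.4) and Lemma 6.1 with $k=1$ give (6.1). If $\sigma=d>n-2$, use them with $k=0$, together with $f_Q\lesssim g_Q/\ell_Q$. ∎

### 6.3. A geometric alternative

For each $x\in\Omega$ fix a nearest boundary point $\xi=\xi(x)$, and write $r=\rho(x)$. The segment from $\xi$ to $x$ is a $1$-curve. For $N\ge2$, call $x$ *$N$-annular* if
$$\rho(y)>\tfrac14|y-\xi|\qquad\text{whenever }r\le|y-\xi|\le Nr.$$

Suppose $x$ is not $N$-annular. Join $x$, within this annulus, to a point violating the condition, using a circular arc and a radial segment. Stop at the first point $z$ with $\rho(z)=\frac14|z-\xi|$. The resulting curve has length at most $5Nr$, and $\rho\ge r/4$ on it. The point $\xi'=\xi(z)$ satisfies
$$|\xi'-\xi|\ge\tfrac34|z-\xi|\ge\tfrac34r.\tag{6.5}$$
The segment from $\xi'$ to $z$, followed by this curve in reverse, is a $24N$-curve from $\xi'$ to $x$ of length at most $6Nr$.

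### 6.4. Proof of Theorem B(b)

Here $\sigma<0$. Write $\xi_Q=\xi(x_Q)$, $r_Q=\rho(x_Q)$ and $b_Q=|D^2h_Q|$. Then
$$f_Q\lesssim|Dh_Q(\xi_Q)|+\ell_Qb_Q.$$
The Dirac mass at $\xi_Q$ is a $(0,1)$-measure at $x_Q$. So Lemma 6.1 with $k=1$ gives
$$\sum_Q\ell_Q^\sigma|Dh_Q(\xi_Q)|^p\lesssim\mathcal E.$$
It remains to prove
$$S:=\sum_Q\ell_Q^{\sigma+p}b_Q^p\lesssim\mathcal E.$$

If $\mathbb A=\varepsilon$, then $S=0$. If $\sigma<-p$, the bound is Lemma 6.1 with $k=2$. The remaining case is $-p<\sigma<0$. Note that $S<\infty$ by (2.5). We split the sum according to whether $x_Q$ is $N$-annular, with $N$ to be chosen.

*Non-annular cubes.* By (6.2) and (6.5),
$$\ell_Qb_Q\lesssim|Dh_Q(\xi_Q)|+|Dh_Q(\xi_Q')|.$$
Apply Lemma 6.1 with $d=0$, $k=1$ and $\nu_Q=\frac12(\delta_{\xi_Q}+\delta_{\xi_Q'})$. It shows that these cubes contribute at most $C_N\mathcal E$ to $S$.

*Annular cubes.* Let $\widehat Q$ be a Whitney cube containing $\hat x=\xi_Q+N(x_Q-\xi_Q)$. Then $\ell_{\widehat Q}\approx N\ell_Q$, with constants depending only on $n$. On the segment $[x_Q,\hat x]$ we have $r_Q/4\le\rho\le Nr_Q$. Hence (2.4) gives
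$$b_Q\le b_{\widehat Q}+C_N\ell_Q^{-1}\sum_{R\cap[x_Q,\hat x]\ne\emptyset}e_R.\tag{6.6}$$
This sum has at most $C_N$ terms, all with $\ell_R\approx_N\ell_Q$. Each $R$ occurs for at most $C_N$ cubes $Q$.

We claim that the map $Q\mapsto\widehat Q$ is at most $C(n)$-to-one, independently of $N$. Fix $P\in\mathcal W$. All $Q$ with $\widehat Q=P$ satisfy $Nr_Q\approx\ell_P$ and $\operatorname{dist}(\xi_Q,P)\lesssim\ell_P$. We can therefore divide them into $C(n)$ groups so that $|\xi_Q-\xi_{Q'}|<Nr_Q$ within each group.

The annulus $\{r_Q\le|y-\xi_Q|\le Nr_Q\}$ contains no boundary point, so in fact $|\xi_Q-\xi_{Q'}|<r_Q$ within each group. The cubes in a group thus have side comparable to $\ell_P/N$ and lie in one ball of radius $C\ell_P/N$. There are at most $C(n)$ of them, which proves the claim.

Summing (6.6) and adding the non-annular cubes, we get
$$S\le C(n,p,\alpha)N^{-(\sigma+p)}S+C_N\mathcal E.$$
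Since $\sigma+p>0$ and $S<\infty$, a large $N=N(n,p,\alpha)$ lets us absorb the first term. ∎

### 6.5. Proof of Theorem B(c)

*Sufficiency.* If the complement is uniformly perfect, there is $N$ for which no point is $N$-annular. We show that $\Omega$ is $d$-thick for some $d>0$. Then B(d) applies to every $\alpha\le-n$.

Put $\tau=1/(96N)$. Given $x$ with $\rho(x)=r$, take $\xi,z,\xi'$ as in §6.3. Define two children of $x$: the points of $[\xi,x]$ and $[\xi',z]$ at distance $\tau r$ from $\xi$ and $\xi'$, respectively. Both children have $\rho=\tau r$, and they are at least $r/2$ apart. Each is joined to $x$ by a curve of length at most $6Nr$ on which $\rho\ge\tau r$.

Iterate this construction. Every infinite binary sequence determines a boundary point. The concatenated curves form a $(12N/\tau)$-curve from that point to $x$, of length at most $12Nr$.

The boundary points descending from a given child of $x$ lie within $12N\tau r=r/8$ of it. Applying this in each generation, we see that sequences with exactly $j$ common initial digits give points at least $\tau^jr/4$ apart. Therefore the image $\nu$ of the fair coin-tossing measure satisfies $\nu(B(y,t))\le C(t/r)^d$, where $\tau^d=\frac12$. This proves thickness.

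*Necessity.* We first note that if $\alpha\le-n$ and $h\in\Sigma$, then $Dh\in L^p(\mu)$ forces $Dh\equiv0$. Indeed, on the ball $B(x,\rho(x))$ we have $\rho(y)^\alpha\ge|y-\xi(x)|^\alpha$, which is not integrable near $\xi(x)$. So $Dh$ vanishes at all points $\xi(x)$. These points are dense in $\partial\Omega$, and (6.2) gives $Dh\equiv0$. Thus $(\mathrm K_\alpha)$ can hold only with $Dh=0$.

Suppose the complement is not uniformly perfect. For arbitrarily large $N$ there are $\xi\notin\Omega$ and $r>0$ with $\{r\le|y-\xi|\le Nr\}\subset\Omega$. Choose a smooth function $\varphi$ such that

* $\varphi$ is supported in $\{2r\le|y-\xi|\le Nr/2\}$;
* $\varphi=1$ on $\{4r\le|y-\xi|\le Nr/4\}$;
* $|\nabla\varphi|\lesssim|y-\xi|^{-1}$.

On the support of $\varphi$ we have $\rho(y)\approx|y-\xi|$.

Write $\alpha=-n-(m-1)p$ with $m\in\{1,2\}$. By the definition of $Z$, there is a nonzero $q\in\Sigma$ that is homogeneous of degree $m$. The field $u(y)=\varphi(y)q(y-\xi)$ satisfies
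$$\int|\mathbb Au|^p\,d\mu\le C,\qquad\int|Du|^p\,d\mu\ge c\log(N/16).$$
Letting $N\to\infty$ shows that $(\mathrm K_\alpha)$ fails. ∎

## 7. Proof of Corollary C

**Part 1.** For $\alpha\ge0$, condition (4.3) is immediate, so Theorem A(1) applies. For $\alpha<-n$ outside $Z$, apply B(b). For $\alpha\in Z$, a punctured ball is a John domain on which the inequality fails, by B(c).

It remains to give a counterexample for $-n<\alpha<0$, that is, for $0<\sigma<n$. Choose $\tau<\frac12$ with $2^n\tau^\sigma>1$. Let $\mathcal C\subset[0,1]^n$ be the Cantor set obtained by repeatedly replacing each cube by its $2^n$ corner cubes of relative side $\tau$.

For $k\ge1$, let $P_k$ be the cube of generation $k$ containing $\tau^{k-1}(1,\dots,1)$. Let $E_k$ be the finite set of vertices of the $2^{nk}$ cubes of generation $2k$ inside $P_k$. Put
$$\Omega=(-1,2)^n\setminus\Big(\{0\}\cup\bigcup_kE_k\Big).$$
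The removed set is a compact subset of $\mathcal C$.

*The domain is John.* Take $x_0$ to be the centre of $[0,1]^n$. Join the centre of each cube of generation $j$ to the centre of its parent by changing one coordinate at a time. This path has length at most $C\tau^j$. At each moment some coordinate is the midpoint of a gap of length at least $c\tau^j$, so the path stays at distance at least $c\tau^j/2$ from $\mathcal C$. John curves are now obtained as follows.

* From a point of $\mathcal C$, follow these paths through the centres of all cubes containing it.
* A point that lies in a cube of the construction, but in none of its children, has a coordinate in the middle gap. Move that coordinate to the midpoint of the gap, move straight to the centre of the cube, and follow the paths above.
* From a point outside $[0,1]^n$, move radially to $\partial[-\frac12,\frac32]^n$, then along this surface to the centre of a face, and then straight to $x_0$.

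*The inequality fails.* Put $c_0=(1-2\tau)/3$. Let $\varphi_k$ be smooth, equal to $1$ on the $c_0\tau^k$-neighbourhood of $P_k$, and supported in its $2c_0\tau^k$-neighbourhood, with $|\nabla\varphi_k|\lesssim\tau^{-k}$. Fix a skew matrix $J$ with $|J|=1$ and points $y_k\in P_k$. Set
$$u_k(x)=\varphi_k(x)J(x-y_k).$$
Only finitely many boundary points lie near the support of $u_k$, and $\alpha>-n$. Hence $u_k\in W^{1,p}(w)$.

We have $\rho\approx\tau^k$ on the support of $\nabla\varphi_k$, and $\rho\lesssim\tau^{2k}$ on the cubes of generation $2k$ in $P_k$. Since $\alpha<0$, it follows that
$$\|\mathbb Au_k\|_{L^p(\mu)}^p\lesssim\tau^{k\sigma},\qquad\mu(P_k)\gtrsim2^{nk}\tau^{2k\sigma}.$$

If $(\mathrm K_\alpha)$ held, there would be $h_k\in\Sigma$ with $\|Du_k-Dh_k\|_{L^p(\mu)}^p\lesssim\tau^{k\sigma}\to0$. The fields $u_k$ vanish on a fixed ball in $\Omega$, so $Dh_k\to0$ uniformly on $\Omega$. Since $Du_k=J$ on $P_k$, we would get $\mu(P_k)\lesssim\tau^{k\sigma}$ for large $k$. This contradicts $2^n\tau^\sigma>1$.

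**Part 2.** Let $\partial\Omega$ be Ahlfors $d$-regular, meaning that $\mathcal H^d(\partial\Omega\cap B(\xi,r))\approx r^d$ for $\xi\in\partial\Omega$ and $r\le\operatorname{diam}\Omega$. Then $\dim_A\partial\Omega=d$. Also $d\ge n-1$, because the projection of $\partial\Omega$ onto a hyperplane has interior points. The sufficiency argument in §5 gives $(\mathrm K_\alpha)$ for $\alpha>d-n$.

For $x\in\Omega$, let $\nu$ be the normalized restriction of $\mathcal H^d$ to $\partial\Omega\cap\overline B(x,2\rho(x))$. Regularity gives $\nu(B(y,t))\lesssim(t/\rho(x))^d$.

A uniform curve from $y\in\Omega\cap B(x,3\rho(x))$ to $x$ has length $L\le3M\rho(x)$ and satisfies
$$\rho(\gamma(t))\ge\max\Big(\frac{\min(t,L-t)}M,\ \rho(x)-(L-t)\Big)\ge\frac t{6M^2}.$$
By the Arzelà–Ascoli theorem, every point of $\operatorname{supp}\nu$ is the start of a $6M^2$-curve ending at $x$. So $\Omega$ is $d$-thick. Since $d>n-2$, Theorem B(d) covers all $\alpha\le d-n$. ∎
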